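\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title{Stationary Markov Solutions of Martingale Problems with Jumps}
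\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Echeverr\'ia's theorem, an infinitesimally invariant measure is the marginal of a stationary solution of the martingale problem. Without uniqueness, this solution need not be Markov. We prove that a stationary Markov solution exists whenever jumps occur at infinite total rate and paths have no double points. In particular, for a spin system with measurable rates bounded above and away from zero, every infinitesimally invariant measure is invariant for a Markov semigroup with these rates. As an application, we answer a question of Arapostathis, Borkar and Ghosh on optimal ergodic Markov processes, for controlled spin systems and for a class of degenerate equations with stable noise.
\end{abstract}

\section{Introduction}

This paper strengthens the existence theorem for stationary solutions of martingale problems, due to Echeverr\'ia \cite{Ech} and, in the controlled case, to Stockbridge \cite{Sto}, Bhatt and Borkar \cite{BB96} and Kurtz and Stockbridge \cite{KS}. We show that for a large class of processes with jumps the solution can be taken to be Markov.

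A stochastic model is usually specified by an operator $L$ on test functions, and its equilibria are found by solving $\int Lf\,\dd\mu=0$. Echeverr\'ia's theorem turns such a measure $\mu$ into a stationary process that solves the martingale problem for $L$. If the martingale problem is well posed, the process is Markov and $\mu$ is invariant for its semigroup. Well-posedness, however, can fail even for spin systems with continuous rates \cite{GG}. It is also out of reach for most optimally controlled systems, whose coefficients are only measurable. One then has to ask whether \emph{some} Markov dynamics governed by $L$ leaves $\mu$ invariant.

In control theory this is the first open problem in the epilogue of the monograph of Arapostathis, Borkar and Ghosh \cite{ABG}. A controlled martingale problem with long-run average cost has an optimal ergodic process and an optimal Markov process, and the question is whether one process can be both. A result under restrictive conditions was put forward in \cite{BB05}; see the comments in \cite{ABG}.

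The known constructions of Markov solutions do not apply. Krylov's selection \cite{Kry} produces a Markov family but does not retain a prescribed invariant measure. Analytic methods rely on symmetry or on ellipticity, as in the work of Stannat \cite{Sta} and in \cite[Chapter 5]{BKRS}. The construction of particle systems in Liggett \cite[Chapter I]{Lig} requires the dependence of each rate on the other sites to be summable. The Markov mimics of Athreya, Borkar and Gadhiwala \cite{AtBG} require a range condition or finite relative entropy, and Beznea, C\^impean and R\"ockner \cite{BCR} work under a uniqueness hypothesis. Kellerer \cite{Kel}, Boubel and Juillet \cite{BJ} and Pitcho \cite{Pit} make a given process Markov at finitely many times and pass to the limit. Since the Markov property is not weakly closed, they need equicontinuity or monotonicity of the transition kernels.

Our main result replaces these assumptions by two properties of the paths. Suppose that the stationary solutions with marginal $\mu$ jump at infinite total rate and never visit a point twice. Then one of them is Markov. The operator may have arbitrary drift and diffusion parts, and we only require $Lf\in L^1(\mu)$.

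The approximations we use are obtained by gluing pieces of one solution, as in \cite{Kel,BJ,Pit}, at random times whose rate depends on the position. The new point is how the limit is taken. The rates in different regions are sent to infinity one after another, along a recursion indexed by countable ordinals. This uses the elementary half of Grothendieck's double limit principle \cite{Gro}, and the recursion terminates for the same reason as those in \cite{DM,KP}.

Our second contribution is to verify the two path properties without any regularity of the coefficients. We do so for all spin systems with rates bounded above and away from zero, for translation-invariant particle systems with integrable rates and a spatially ergodic $\mu$, and for degenerate equations with stable noise in at least four coordinates. As an application, the question from \cite{ABG} has a positive answer for the controlled versions of the first and last of these classes. We do not answer it for every controlled martingale problem. In particular, processes with continuous paths are not covered.

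Section \ref{sec:prelim} fixes the terminology, and Section \ref{sec:main} states the main theorem. Section \ref{sec:ech} treats particle systems and degenerate equations, and Section \ref{sec:control} treats ergodic control. The main theorem is proved in Section \ref{sec:proof}. Appendix \ref{sec:app} contains the iterated limits and a compactness argument.

\section{Preliminaries and notation}\label{sec:prelim}

Let $(E,d)$ be a compact metric space and $\Omega$ the space of c\`adl\`ag paths $\R\to E$ with the Skorokhod topology. We write $X$ for the canonical process, $\theta_t$ for the shifts, $\cF_t=\sigma(X_s:s\le t)$ and $\cF_{0-}=\sigma(X_s:s<0)$. A stationary law on $\Omega$ has no fixed jump times. Weak convergence of stationary laws therefore implies convergence of all finite-dimensional distributions.

Let $\mu$ be a probability measure on $E$, let $\cD$ be a dense subalgebra of $C(E)$ containing the constants, and let $L:\cD\to L^1(\mu)$ be linear. We call $\mu$ \emph{infinitesimally invariant} if $\int Lf\,\dd\mu=0$ for all $f\in\cD$.

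\begin{definition}
A stationary solution for $(L,\mu)$ is a shift-invariant law on $\Omega$ under which $X_0$ has law $\mu$ and
\begin{equation}\label{eq:mp}
f(X_t)-f(X_0)-\int_0^tLf(X_s)\,\dd s,\qquad t\ge0,
\end{equation}
is an $(\cF_t)$-martingale for every $f\in\cD$. The set of these laws, with the weak topology, is denoted by $\cK$. A law $P\in\cK$ is Markov if $\E_P[f(X_t)\mid\cF_0]=\E_P[f(X_t)\mid X_0]$ for all $t\ge0$ and $f\in C(E)$.
\end{definition}

We shall use Echeverr\'ia's theorem in the following form.

\begin{theorem}[{\cite{BB96}, \cite[Theorem 2.2]{KS}}]\label{thm:KS}
Let $U$ be a compact metric space. For $u\in U$, let $L^u:\cD\to C(E)$ be a linear operator that satisfies the positive maximum principle and $L^u1=0$. Assume that $(x,u)\mapsto L^uf(x)$ is continuous for every $f\in\cD$. Let $v$ be a probability kernel from $E$ to $U$ and set $Lf(x)=\int L^uf(x)\,v(x,\dd u)$. If $\mu$ is infinitesimally invariant for $L$, then $\cK\ne\emptyset$.
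\end{theorem}

The next lemma is routine and is proved in Appendix \ref{app:comp}.

\begin{lemma}\label{lem:comp}
Let $P_n$ be stationary laws whose one-dimensional marginals converge weakly to $\mu$. Suppose that for each $f\in\cD$ and all large $n$, the process \eqref{eq:mp} is a $P_n$-martingale when $Lf$ is replaced by a Borel function $L_nf$, and that
\[
\limsup_n\E_{P_n}|L_nf(X_0)-g(X_0)|\le\|Lf-g\|_{L^1(\mu)},\qquad g\in C(E).
\]
Then $(P_n)$ is relatively compact and its limit points belong to $\cK$. In particular, $\cK$ is compact.
\end{lemma}

\subsection{Jumps and double points}

\begin{definition}
Let $q$ be a kernel on $E$ with $q(x,\{x\})=0$. A stationary law has jump intensity $q$ if, for every nonnegative predictable function $H$,
\[
\E\Big[\sum_{0<\tau\le1,\ X_\tau\ne X_{\tau-}}H_\tau(X_\tau)\Big]=\E\Big[\int_0^1\!\!\int H_t(y)\,q(X_t,\dd y)\,\dd t\Big].
\]
A path has a double point if $\{X_{s-},X_s\}\cap\{X_{t-},X_t\}\ne\emptyset$ for some $s<t$.
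\end{definition}

\begin{remark}\label{rem:q}
The intensity can be read off from $L$. If $f,g\in\cD$ have disjoint supports, then
\[
\sum_{0<\tau\le t}g(X_{\tau-})f(X_\tau)=\int_0^tg(X_{s-})\,\dd f(X_s),
\]
so this sum has compensator $\int_0^t(gLf)(X_s)\,\dd s$ under every $P\in\cK$. In our examples $\cD$ consists of the local functions on a product of finite sets or of the smooth functions on a torus. The products $g(x)f(y)$ then determine measures off the diagonal, and every $P\in\cK$ has the jump kernel of $L$ as its intensity.
\end{remark}

\section{Existence of stationary Markov solutions}\label{sec:main}

We first describe the difficulty and the plan of the proof. Let $Y$ be uniform on $[0,1]$ with binary digits $\beta_n$. Each triple $(\beta_n,Y,\beta_n)$ is a Markov chain, but the triples converge in law to $(\beta,Y,\beta)$ with $\beta$ independent of $Y$. Information stored in ever finer details of the state thus becomes hidden memory in the limit. If instead we consider $(\beta_n,Y,\beta_{n'})$ and let first $n'$ and then $n$ tend to infinity, the limit is Markov. A stationary process cannot use one index for its past and another for its future. It can, however, use different indices in different places.

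\begin{enumerate}[(i)]
\item We restart a given solution from its current position at rate $\eps(X_t)$. The result is again a stationary solution, and it is nearly Markov if $\eps$ is large.
\item An energy estimate shows that predictions change little at a typical jump. The Markov property can therefore be tested at a jump time.
\item As there are no double points, the path lies in disjoint regions before and after the jump. Past and future thus depend on different values of $\eps$.
\item If these values tend to infinity one after another, the approximate Markov property survives, with an error that does not depend on the number of limits taken.
\item A transfinite induction yields a compact set of solutions in which nearly Markov solutions are dense. Baire's theorem then gives a Markov solution.
\end{enumerate}

In analytic terms, a Markov solution provides an extension of $L$ that generates a semigroup.

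\begin{proposition}\label{prop:semi}
Let $P\in\cK$ be Markov. Then $(T_tf)(X_0)=\E_P[f(X_t)\mid X_0]$ defines a strongly continuous semigroup of positive contractions of $L^1(\mu)$. It preserves the constants and the measure $\mu$, and its generator extends $L$.
\end{proposition}

\begin{proof}
Stationarity shows that $T_t$ is a positive contraction preserving $1$ and $\mu$, and the Markov property gives $T_sT_t=T_{s+t}$. Conditioning \eqref{eq:mp} on $X_0$ yields $T_tf-f=\int_0^tT_sLf\,\dd s$ for $f\in\cD$. This implies strong continuity, as $\cD$ is dense, and then $(T_tf-f)/t\to Lf$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Assume that $\cK\ne\emptyset$ and that the following conditions hold.
\begin{enumerate}
\item[\rm(J)] There is a kernel $q$, with $q(x,E)=\infty$ for $\mu$-a.e.\ $x$, which is the jump intensity of every $P\in\cK$.
\item[\rm(N)] Under every $P\in\cK$, almost every path has no double point.
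\end{enumerate}
Then $\cK$ contains a Markov law.
\end{theorem}

\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

\begin{remark}
The theorem concerns the simple Markov property. We claim neither the strong Markov property nor that the selected law inherits symmetries of $(L,\mu)$.
\end{remark}

\section{Echeverr\'ia-type results without uniqueness}\label{sec:ech}

This section gives two classes of operators for which infinitesimal invariance alone implies the hypotheses of Theorem \ref{thm:main}.

We begin with particle systems, in the martingale formulation of Holley and Stroock \cite{HS}. Let $E=S^V$, where $S$ is finite and $V$ is countably infinite, and let $\cD$ consist of the functions of finitely many coordinates. Given a kernel $q$ on $E$ with $q(x,\{x\})=0$, set
\[
Lf(x)=\int\big(f(y)-f(x)\big)\,q(x,\dd y),\qquad c_i(x)=q(x,\{y:y_i\ne x_i\}),\quad i\in V.
\]
The rates $c_i$ are Borel functions of the whole configuration.

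\begin{theorem}\label{thm:ips}
Assume that $c_i\in L^1(\mu)$ for all $i$, that $\mu$ is infinitesimally invariant, and that one of the following conditions holds.
\begin{enumerate}[\rm(a)]
\item Each jump changes one site, and $0<\inf_{i,x}c_i(x)\le\sup_{i,x}c_i(x)<\infty$.
\item $V=\Z^d$, both $q$ and $\mu$ are translation invariant, and each jump changes finitely many sites. Moreover, $c_0$ is bounded or $\mu$ is ergodic under translations.
\end{enumerate}
Then there is a stationary Markov solution for $(L,\mu)$. In particular, $\mu$ is invariant for a Markov semigroup on $L^1(\mu)$ whose generator extends $L$.
\end{theorem}

\begin{remark}
A selection is needed even under (a). Let $S=\{0,1\}^2$ and $V=\Z$, and let $p(x)\in[0,1]^2$ be the spatial average of $x$. Take two small tangent circles near $(1/2,1/2)$, and let $b$ be the velocity field that traverses each of them in unit time. If $p(x)$ exists and lies on a circle, let the $k$-th bit at each site flip from $0$ to $1$ at rate $p_k+b_k(p)$ and back at rate $1-p_k-b_k(p)$. Otherwise let both rates be $1/2$.

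Along any integral curve $(p_t)$ of $b$, the product measures with means $p_t$ are preserved by these flips. At the point of tangency the curve may choose either circle. With a uniform time offset, every stationary sequence of choices with fair marginals gives a stationary solution, always with the same $\mu$. If the sequence is not Markov, neither is the solution.
\end{remark}

The proof rests on a criterion in terms of spatial averages. For finite sets $\Lambda_n\subset V$ and a constant $K\ge0$, write
\[
d_n(x,y)=\frac1{|\Lambda_n|}\sum_{i\in\Lambda_n}\one_{\{x_i\ne y_i\}},\quad
\gamma_n=\frac1{|\Lambda_n|}\sum_{i\in\Lambda_n}c_i,\quad
\kappa_n=\frac1{|\Lambda_n|}\sum_{i\in\Lambda_n}\big(c_i-2(c_i-K)^+\big).
\]

\begin{lemma}\label{lem:crit}
Suppose that $\iint d_n(x,y)^2\,q(x,\dd y)\mu(\dd x)\to0$. Suppose also that $(\gamma_n-\gamma)^+$ and $(\kappa-\kappa_n)^+$ tend to zero in $L^1(\mu)$, for some $\gamma,\kappa\in L^1(\mu)$ that are positive almost everywhere. Then {\rm(J)} and {\rm(N)} hold.
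\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\kappa_n(x)\le\gamma_n(x)=\int d_n(x,y)\,q(x,\dd y)\le\Big(q(x,E)\int d_n(x,y)^2\,q(x,\dd y)\Big)^{1/2}
\]
wherever $q(x,E)$ is finite. Since $\kappa>0$, it follows that $q(x,E)=\infty$ almost everywhere. With Remark \ref{rem:q} this proves (J).

Fix $z\in E$. The operator $L$ maps $\one_{\{x_i\ne z_i\}}$ to a function that equals $c_i$ where $x_i=z_i$ and lies in $[-c_i,0]$ elsewhere. Hence $f=d_n(z,\cdot)$ satisfies
\[
\kappa_n-2Kf\le Lf\le\gamma_n .
\]
Let $P\in\cK$ and let $r$ be rational. We apply this with $z=X_r$, which is permitted because $f$ depends on finitely many coordinates of $z$. The martingale part of $d_n(X_r,X_t)$, $t\ge r$, has second moment at most $(t-r)\iint d_n^2\,\dd q\,\dd\mu$. By Doob's inequality, these martingales tend to zero locally uniformly along a subsequence, almost surely and for all rational $r$. We may also assume that $((\gamma_n-\gamma)^++(\kappa-\kappa_n)^+)(X_\cdot)\to0$ in $L^1_{\rm loc}(\R)$ almost surely. Gronwall's inequality now gives, locally uniformly in $t\ge r$,
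\begin{equation}\label{eq:ham}
\int_r^te^{-2K(t-u)}\kappa(X_u)\,\dd u-o(1)\le d_n(X_r,X_t)\le\int_r^t\gamma(X_u)\,\dd u+o(1).
\end{equation}
For $t>r$ the same bounds hold with $X_{t-}$ in place of $X_t$.

Suppose that $z\in\{X_{s-},X_s\}\cap\{X_{t-},X_t\}$ with $s<t$, and take rationals $r'<s<r<t$. We have $d_n(X_r,z)\le d_n(X_{r'},X_r)+d_n(X_{r'},z)$, so \eqref{eq:ham} yields
\[
\int_r^te^{-2K(t-u)}\kappa(X_u)\,\dd u\le2\int_{r'}^r\gamma(X_u)\,\dd u .
\]
As $r',r\to s$, the right side tends to zero and the left side to a positive number. This contradiction proves (N).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ips}]
We first show that $\cK\ne\emptyset$. Take finite sets $V_n\uparrow V$. Consider the finite Markov chain on the cylinders of positive measure with base $V_n$ that jumps from $A$ to $B\ne A$ at rate $\mu(A)^{-1}\int_Aq(x,B)\,\mu(\dd x)$. By infinitesimal invariance there is no flow into null cylinders, and the marginal of $\mu$ is stationary. Extend the stationary chain by a fixed spin outside $V_n$. For large $n$ its generator maps $f\in\cD$ to the conditional expectation of $Lf$ given the coordinates in $V_n$. Lemma \ref{lem:comp} therefore applies, by martingale convergence.

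It remains to check the assumptions of Lemma \ref{lem:crit}. In case (a), take any sets with $|\Lambda_n|\to\infty$, and let $K=\gamma=\sup c_i(x)$ and $\kappa=\inf c_i(x)$. Then $\iint d_n^2\,\dd q\,\dd\mu\le K/|\Lambda_n|$.

In case (b), let $A=\{x:q(x,E)=0\}$. Since $Lf=0$ on $A$, we may treat the restrictions of $\mu$ to $A$ and to its complement separately, using constant paths on $A$. We thus assume $\mu(A)=0$. Let $\Lambda_n=\{1,\dots,n\}^d$, and let $j(i)$ be the $\mu$-average rate of the jumps that change both $0$ and $i$. By dominated convergence, $j(i)\to0$ as $|i|\to\infty$. Hence
\[
\iint d_n^2\,\dd q\,\dd\mu=|\Lambda_n|^{-2}\sum_{i,i'\in\Lambda_n}j(i-i')\longrightarrow0 .
\]
By the ergodic theorem, $\gamma_n$ converges in $L^1(\mu)$ to the conditional expectation $\gamma$ of $c_0$ given the translation-invariant events. All rates vanish almost everywhere on $\{\gamma=0\}$, so this set is null. If $c_0$ is bounded, take $K=\sup c_0$ and $\kappa=\gamma$. If $\mu$ is ergodic, take $K$ so large that the constant $\kappa=\int(c_0-2(c_0-K)^+)\,\dd\mu$ is positive. Theorem \ref{thm:main} and Proposition \ref{prop:semi} give the conclusion.
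\end{proof}

The second class is finite-dimensional. Let $E=\T^k\times\T^l$ with points $x=(z,y)$, let $\cD=C^\infty(E)$, and consider
\begin{equation}\label{eq:deg}
Lf=-(-\Delta_z)^{\alpha/2}f+b(x)\cdot\nabla f+\operatorname{tr}\big(a(x)\nabla_y^2f\big).
\end{equation}
Here $a$ is positive semidefinite and may vanish, so there need not be any noise in $y$.

\begin{theorem}\label{thm:deg}
Let $k\ge4$, $l\ge0$ and $1<\alpha<2$, and let $a$ and $b$ be bounded and Borel. Then every infinitesimally invariant probability measure of \eqref{eq:deg} is the marginal of a stationary Markov solution.
\end{theorem}

\begin{proof}
Theorem \ref{thm:KS}, with the value of $(a,b)$ as the control, gives $\cK\ne\emptyset$. Remark \ref{rem:q} gives (J). To prove (N), we fix $P\in\cK$ and show that the first component $Z$ of $X$ has no double point.

Choose $p\in(2,k-\alpha)$. On $\R^k\setminus\{0\}$ one has $(-\Delta)^{\alpha/2}|z|^{-p}=c|z|^{-p-\alpha}$ with $c>0$, by the Riesz composition formula \cite[Chapter I]{Lan}. Let $h\ge0$ be smooth on $\T^k\setminus\{0\}$ and equal to $|z|^{-p}$ near $0$. Since $\alpha>1$,
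\[
-(-\Delta)^{\alpha/2}h+\|b\|_\infty|\nabla h|\le C\qquad\text{on }\T^k\setminus\{0\}.
\]
For small $\delta$, take a smooth $h_\delta\le h$ that equals $h$ for $|z|\ge\delta$ and is at least $\delta^{-p}$ for $|z|\le\delta$. It satisfies the same inequality for $|z|>\delta$. Optional stopping gives, for $z\in\T^k$ and $r'<T$,
\begin{equation}\label{eq:hit}
P\Big(\inf_{r'\le t\le T}|Z_t-z|<\delta\ \Big|\ \cF_{r'}\Big)\le\delta^p\big(h(Z_{r'}-z)+C(T-r')\big).
\end{equation}

Fix rationals $-T<r<T$ and let $\Sigma$ be the closure of $\{Z_s:-T\le s\le r\}$. The image of $Z$ under a smooth embedding of $\T^k$ in Euclidean space has bounded drift and a bracket with bounded density. The number of successive displacements of size at least $\delta$ during $[-T,r]$ therefore has mean $O(\delta^{-2})$. Thus $\Sigma$ is covered by closed balls of radius $\delta$, with $\cF_r$-measurable centres in $\Sigma$, whose expected number is $O(\delta^{-2})$. In particular, $\Sigma$ is Lebesgue null.

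For rational $r'\in(r,T)$, apply \eqref{eq:hit} with $2\delta$ to each centre, on the event that $Z_{r'}$ has a given positive distance from $\Sigma$ or more. Since $p>2$, letting $\delta\to0$ shows that the closure of $\{Z_t:r'\le t\le T\}$ misses $\Sigma$ almost surely on $\{Z_{r'}\notin\Sigma\}$. Finally, $Z$ jumps in every interval, and its jumps after time $r$ avoid the null set $\Sigma$. By right continuity there are rationals $r'>r$ arbitrarily close to $r$ with $Z_{r'}\notin\Sigma$. Hence $Z_t,Z_{t-}\notin\Sigma$ for all $t\in(r,T]$, and (N) follows.
\end{proof}

\section{Application: ergodic control}\label{sec:control}

Let $U$ and $(L^u)_{u\in U}$ be as in Theorem \ref{thm:KS}, and let $\ell:E\times U\to\R$ be continuous. An \emph{admissible pair} consists of progressively measurable processes $(X_t,\Lambda_t)_{t\ge0}$ on some filtered probability space, where $\Lambda_t$ is a probability measure on $U$, such that
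\[
f(X_t)-\int_0^t\!\!\int_UL^uf(X_s)\,\Lambda_s(\dd u)\,\dd s
\]
is a martingale for every $f\in\cD$. The initial law is arbitrary. The cost of the pair is
\[
\liminf_{T\to\infty}\frac1T\,\E\int_0^T\!\!\int_U\ell(X_t,u)\,\Lambda_t(\dd u)\,\dd t .
\]
The following theorem answers the question from \cite{ABG} for two classes of systems. We write $x^{i,s}$ for the configuration $x$ with the spin at $i$ replaced by $s$.

\begin{theorem}
Suppose that one of the following conditions holds.
\begin{enumerate}[\rm(a)]
\item $E=S^V$ and $L^uf(x)=\sum_i\sum_{s\ne x_i}c_{i,s}(x,u)(f(x^{i,s})-f(x))$. The rates $c_{i,s}\ge0$ are continuous, and the sums $\sum_{s\ne x_i}c_{i,s}(x,u)$ lie between two positive constants.
\item $L^u$ is given by \eqref{eq:deg}, with $k\ge4$, $1<\alpha<2$ and continuous coefficients $a(x,u)$ and $b(x,u)$.
\end{enumerate}
Then there are a probability kernel $v$ from $E$ to $U$ and a stationary, ergodic, time-homogeneous Markov process $X$ such that $(X_t,v(X_t,\cdot))_{t\ge0}$ is admissible and has minimal cost.
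\end{theorem}

\begin{proof}
The reduction to occupation measures is the usual one \cite{BB96,ABG}. Let $\mathcal O$ be the set of probability measures $\pi$ on $E\times U$ with $\int L^uf(x)\,\pi(\dd x,\dd u)=0$ for all $f\in\cD$. It is compact and convex. It contains every limit point, as $T\to\infty$, of the mean occupation measures of an admissible pair. Admissible pairs with constant control exist by \cite[Theorem 4.5.4]{EK}. Hence $\mathcal O\ne\emptyset$, and no cost is smaller than $\min_{\mathcal O}\int\ell\,\dd\pi$.

The minimum is attained at an extreme point $\pi(\dd x,\dd u)=\mu(\dd x)v(x,\dd u)$. The measure $\mu$ is infinitesimally invariant for $Lf(x)=\int L^uf(x)\,v(x,\dd u)$. This operator falls under Theorem \ref{thm:ips}(a) or Theorem \ref{thm:deg}, so there is a stationary Markov solution $P$ for $(L,\mu)$. Together with the feedback $v$ it has cost $\int\ell\,\dd\pi$.

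Every shift-invariant event of a stationary Markov process agrees almost surely with an event $\{X_0\in A\}$. Suppose that $0<\mu(A)<1$ for such an event. Conditioning on it or on its complement preserves stationarity and the martingale property. The normalized restrictions of $\pi$ to $A\times U$ and to its complement then belong to $\mathcal O$, contrary to extremality. Thus $P$ is ergodic.
\end{proof}

\begin{remark}
Even if the controlled rates have finite range, the feedback $v$ is only known to be a measurable function of the whole configuration. This is why Theorem \ref{thm:ips} is needed for measurable rates.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We follow the plan from Section \ref{sec:main}. Profiles, the partitions $\cC_m$ and the iterated limits $\Lim_\sigma$ are defined in Appendix \ref{app:lim}. Fix $P^0\in\cK$, with expectation $\E^0$, and a regular version $P_x$ of $P^0(\,\cdot\mid X_0=x)$ such that $P_x(X_0=x)=1$ for all $x$.

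\medskip\noindent\textbf{Step 1: Restarting at a position-dependent rate.}
Let $\eps:E\to[1,\infty)$ be bounded and Borel. Given $\omega\in\Omega$, we build a random path on $[0,\infty)$. It follows $\omega$ until a clock rings, the rate of the clock being $\eps$ evaluated at the current position. If the position is then $x$, the path continues along an independent sample of $P_x$ until the next ring, and so on. For a bounded functional $G$ of the path on $[0,\infty)$, let $\Gamma^\eps_+G(\omega)$ be its expectation. The same construction run backwards defines $\Gamma^\eps_-F(\omega)$ for a bounded functional $F$ of the path on $(-\infty,0)$. The function $\Gamma^\eps_-F$ is $\cF_{0-}$-measurable.

Two clocks whose rates agree on a Borel set $O$ can be coupled to coincide as long as the path has spent no time outside $O$. This gives the following locality property.
\begin{enumerate}
\item[(L)] Suppose that $G$ depends on the path on $[0,T]$ and vanishes whenever the path spends positive time outside $O$ during $[0,T]$. Then $\Gamma^\eps_+G$ depends on $\eps$ only through $\eps|_O$. The same holds for $\Gamma^\eps_-$ and $[-T,0)$.
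\end{enumerate}

Let $P^\eps$ be the law obtained by drawing $\omega$ from $P^0$ and applying both constructions independently. Thus
\begin{equation}\label{eq:zero}
\E^\eps[FG]=\E^0[\Gamma^\eps_-F\cdot\Gamma^\eps_+G].
\end{equation}
For $\mathbf t=(t_1<\dots<t_n)$, let $P^{\mathbf t}$ be the law obtained by gluing the restrictions of $P^0$ to $(-\infty,t_1],[t_1,t_2],\dots,[t_n,\infty)$, with past and future conditionally independent given $X_{t_j}$ for each $j$. One can sample $P^{\mathbf t}$ by starting from any of these pieces and attaching the others outwards. Start from the piece that contains $0$ and sum over the times of the rings. For a functional $\Phi\ge0$ of the path on an interval $[s,t]\ni0$, this gives
\begin{equation}\label{eq:dyson}
\E^\eps[\Phi]=\sum_{n\ge0}\ \int_{s<t_1<\dots<t_n<t}\E^{\mathbf t}\Big[\Phi\,e^{-\int_s^t\eps(X_r)\dd r}\prod_{j=1}^n\eps(X_{t_j})\Big]\,\dd\mathbf t .
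\end{equation}
The right side does not single out the origin, so $P^\eps$ is stationary. Its marginal is $\mu$, and the restart positions have laws absolutely continuous with respect to $\mu$. For each $f\in\cD$, the process \eqref{eq:mp} is a $P_x$-martingale for $\mu$-a.e.\ $x$. By concatenation it is a local martingale under $P^\eps$ in the filtration of $(X_t)_{t\ge0}$. It is a martingale because $f$ is bounded and $Lf\in L^1(\mu)$. By stationarity the filtration may be started at any earlier time, and we conclude that $P^\eps\in\cK$.

Formula \eqref{eq:zero} has a counterpart at jump times. Let $w\ge0$ be a Borel function on $E\times E$ that vanishes on the diagonal, and put $w_\tau=w(X_{\tau-},X_\tau)$. If $F,G\ge0$ depend on the path on $[-T,0)$ and $[0,T]$ respectively, then
\begin{equation}\label{eq:palm}
\E^\eps\Big[\sum_{0<\tau\le1}w_\tau\,(FG)\circ\theta_\tau\Big]=\E^0\Big[\sum_{0<\tau\le1}w_\tau\,(\Gamma^\eps_-F\cdot\Gamma^\eps_+G)\circ\theta_\tau\Big].
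\end{equation}
To see this, apply \eqref{eq:dyson} on $[-T,T+1]$. Under $P^{\mathbf t}$ there is no jump at any $t_j$, so we can split the sum over $\tau$ according to the piece containing $\tau$. Sample this piece first, as part of a path $\omega$ with law $P^0$, and use Tonelli's theorem to fix $\omega$ and $\tau$. Integrating over the $t_j<\tau$ gives $\Gamma^\eps_-F(\theta_\tau\omega)$, and integrating over the $t_j>\tau$ gives $\Gamma^\eps_+G(\theta_\tau\omega)$.

\medskip\noindent\textbf{Step 2: An energy estimate.}
Fix $f\in C(E)$ with $|f|\le1$ and an integer $\lambda\ge1$. From now on,
\[
G=\int_0^\infty\lambda e^{-\lambda t}f(X_t)\,\dd t,\qquad\psi^\eps=\Gamma^\eps_+G,\qquad u^\eps(x)=\int\psi^\eps\,\dd P_x .
\]
All three are bounded by $1$. Conditioning on the first ring gives
\[
\psi^\eps\circ\theta_t=\int_t^\infty e^{-\int_t^s(\lambda+\eps(X_r))\dd r}\,(\lambda f+\eps u^\eps)(X_s)\,\dd s .
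\]
Let $\Psi^\eps$ be the optional projection of this process under $P^0$, for the usual augmentation of $(\cF_t)$. Differentiating the last formula in $t$ and projecting, we obtain
\[
\Psi^\eps_t=\Psi^\eps_0+\int_0^t\Big(\lambda\big(\Psi^\eps_s-f(X_s)\big)+\eps(X_s)\big(\Psi^\eps_s-u^\eps(X_s)\big)\Big)\dd s+M_t
\]
with a c\`adl\`ag square-integrable martingale $M$. The pair $(\Psi^\eps,X)$ is stationary, and $\E^0[\Psi^\eps_0\mid X_0]=u^\eps(X_0)$. It\^o's formula for $(\Psi^\eps)^2$ on $[0,1]$ therefore yields
\begin{equation}\label{eq:energy}
\E^0[M]_1+2\,\E^0\big[\eps(X_0)\big(\Psi^\eps_0-u^\eps(X_0)\big)^2\big]=2\lambda\,\E^0\big[\Psi^\eps_0\big(f(X_0)-\Psi^\eps_0\big)\big]\le\frac\lambda2 .
\end{equation}

\medskip\noindent\textbf{Step 3: Moving the present to a jump time.}
Let $\eta>0$ and choose $R\ge1$ with $\lambda/(2R)\le\eta^2$. By (J) there is $\delta>0$ such that $\rho(x)=q(x,\{y:d(x,y)\ge\delta\})$ satisfies $\mu(\rho<R)\le\eta$. The function $\rho$ is finite almost everywhere, because jumps of size at least $\delta$ do not accumulate. Set
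\[
w(x,y)=\frac{\one_{\{d(x,y)\ge\delta\}}}{\max\{\rho(x),R\}},\qquad\chi(x)=\int w(x,y)\,q(x,\dd y),
\]
so that $\chi=\min\{1,\rho/R\}$ almost everywhere. Define a measure $\nu$ on $\Omega$ by
\[
\int\Phi\,\dd\nu=\E^0\Big[\sum_{0<\tau\le1}w_\tau\,\Phi\circ\theta_\tau\Big].
\]
This measure does not depend on $\eps$. If $\varphi$ is bounded and $\cF_{0-}$-measurable, then $\varphi_t=\varphi\circ\theta_t$ is predictable, and so $\int\varphi\,\dd\nu=\E^0[\varphi\,\chi(X_0)]$. Hence $\nu(\Omega)\le1$, and the identity is a contraction from $L^2(\cF_{0-},P^0)$ to $L^2(\nu)$.

Let $|\varphi|\le1$. By the definition of the optional projection and by (J),
\[
\int\varphi\psi^\eps\,\dd\nu=\E^0\Big[\sum_{0<\tau\le1}w_\tau\varphi_\tau\Psi^\eps_\tau\Big]=\E^0[\varphi\psi^\eps\chi(X_0)]+\E^0\Big[\sum_{0<\tau\le1}w_\tau\varphi_\tau\Delta M_\tau\Big].
\]
We have $\E^0[\sum w_\tau^2]\le1/R$. By the Cauchy--Schwarz inequality and \eqref{eq:energy}, the last term is at most $\eta$ in absolute value. Thus, for every $\eps$ and every $\cF_{0-}$-measurable $\varphi$ with $|\varphi|\le1$,
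\begin{equation}\label{eq:move}
\Big|\E^0[\varphi\psi^\eps]-\int\varphi\psi^\eps\,\dd\nu\Big|\le2\eta .
\end{equation}

\medskip\noindent\textbf{Step 4: Past and future occupy different regions.}
Fix $T$ with $e^{-T}\le\eta$. Let $B_m$ be the set of paths for which there are times $-T\le s<\tau\le t\le T+1$ with
\[
d(X_{\tau-},X_\tau)\ge\delta\quad\text{and}\quad d(X_s,X_t)\le1/m .
\]
Every $\omega\in\bigcap_m\overline{B_m}$ has a double point. Indeed, Skorokhod convergence is locally uniform convergence after time changes. There are thus bounded sequences $s_m<\tau_m\le t_m$ such that $\omega$ jumps by at least $\delta/2$ at $\tau_m$ and $d(\omega_{s_m},\omega_{t_m})\to0$. Along a subsequence, $\tau_m=\tau$ is constant, $s_m\to s$, $t_m\to t$, and $\omega_{s_m}$ and $\omega_{t_m}$ have a common limit in $\{\omega_{s-},\omega_s\}\cap\{\omega_{t-},\omega_t\}$. If $s=t$, this limit equals both $\omega_{\tau-}$ and $\omega_\tau$, which is impossible. Hence $s<t$.

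By (N), the upper semicontinuous functions $P\mapsto P(\overline{B_m})$ decrease to zero on the compact set $\cK$. By Dini's theorem they do so uniformly. Fix $m$ such that
\[
\sup_{P\in\cK}P(\overline{B_m})\le\eta^2\quad\text{and}\quad\lambda/(4m)\le\eta^2 .
\]

Let $\cA_-$ and $\cA_+$ be the families of sets of $\cC_m$ in which the path spends positive time during $[-T,0)$ and $[0,T]$ respectively. Under every $P\in\cK$, the sum $W=\sum_{0<\tau\le1}w_\tau$ has a compensator bounded by $1$ and a martingale part with second moment at most $1$. Thus $\|W\|_{L^2(P)}\le2$. It follows that, for every $\eps$,
\begin{equation}\label{eq:overlap}
\E^\eps\Big[\sum_{0<\tau\le1}w_\tau\,\one_{\{\cA_-\cap\cA_+\ne\emptyset\}}\circ\theta_\tau\Big]\le\E^\eps\big[W\one_{\overline{B_m}}\big]\le2\eta .
\end{equation}

\medskip\noindent\textbf{Step 5: Iterated limits are nearly Markov.}
For a labelled profile $\sigma$ on $E$, set $P_\sigma=\Lim_\sigma P^\eps\in\cK$ and write $\E_\sigma$ for its expectation. Let $F$ be a continuous function of finitely many $X_s$ with $s\in[-T,0)$, and let $|F|\le1$. We claim that if $\eps_\sigma\ge m$, then, whatever the labels of $\sigma$,
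\begin{equation}\label{eq:key}
\big|\E_\sigma\big[F\,(G-\E_\sigma[G\mid X_0])\big]\big|\le11\eta .
\end{equation}

Put $\varphi^\eps=\Gamma^\eps_-F$, and consider the weak limits
\[
\bar\varphi=\Lim_\sigma\varphi^\eps\in L^2(\cF_{0-},P^0),\qquad\bar\psi=\Lim_\sigma\psi^\eps\in L^2(\nu),\qquad\bar u=\Lim_\sigma u^\eps\in L^2(\mu).
\]
They are bounded by $1$. By Step 3, $\bar\varphi$ is also the limit of $\varphi^\eps$ in $L^2(\nu)$. We first show that
\begin{equation}\label{eq:factor}
\Big|\Lim_\sigma\int\varphi^\eps\psi^\eps\,\dd\nu-\int\bar\varphi\bar\psi\,\dd\nu\Big|\le6\eta .
\end{equation}
Let $G_T$ be the integral defining $G$, restricted to $[0,T]$. Replacing $G$ by $G_T$ changes each of the two terms by at most $\eta$. For $\cA,\cB\subset\cC_m$, define
\begin{align*}
\varphi^\eps_\cA&=\Gamma^\eps_-(F\one_{\{\cA_-=\cA\}}),&\psi^\eps_\cB&=\Gamma^\eps_+(G_T\one_{\{\cA_+=\cB\}}),\\
g^\eps_\cA&=\Gamma^\eps_-\one_{\{\cA_-=\cA\}},&h^\eps_\cB&=\Gamma^\eps_+\one_{\{\cA_+=\cB\}}.
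\end{align*}
Then $|\varphi^\eps_\cA|\le g^\eps_\cA$, $|\psi^\eps_\cB|\le h^\eps_\cB$ and $\sum_\cA g^\eps_\cA=\sum_\cB h^\eps_\cB=1$. Expand both terms of \eqref{eq:factor} as finite sums over the pairs $(\cA,\cB)$.

Suppose that $\cA\cap\cB=\emptyset$, and let $O$ be the union of the sets in $\cA$. It is a union of cells of $\sigma$, because $\eps_\sigma\ge m$. By (L), $\varphi^\eps_\cA$ depends only on $\eps|_O$ and $\psi^\eps_\cB$ only on $\eps|_{E\setminus O}$. By Lemma \ref{lem:lim}(ii), such a pair contributes the same amount to both terms. The same factorization holds for $g^\eps_\cA$ and $h^\eps_\cB$.

It remains to bound the pairs with $\cA\cap\cB\ne\emptyset$. Since the sum over all pairs is $\nu(\Omega)$ on both sides, the factorization for disjoint pairs implies
\[
\sum_{\cA\cap\cB\ne\emptyset}\int(\Lim_\sigma g^\eps_\cA)(\Lim_\sigma h^\eps_\cB)\,\dd\nu=\Lim_\sigma\sum_{\cA\cap\cB\ne\emptyset}\int g^\eps_\cA h^\eps_\cB\,\dd\nu\le2\eta .
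\]
The inequality follows from \eqref{eq:palm} and \eqref{eq:overlap}. These pairs therefore contribute at most $2\eta$ to each term, and \eqref{eq:factor} is proved.

Write $a\approx_cb$ for $|a-b|\le c\eta$. By \eqref{eq:zero}, \eqref{eq:move}, \eqref{eq:factor} and \eqref{eq:move} again,
\begin{align*}
\E_\sigma[FG]=\Lim_\sigma\E^0[\varphi^\eps\psi^\eps]
&\approx_2\Lim_\sigma\int\varphi^\eps\psi^\eps\,\dd\nu\\
&\approx_6\int\bar\varphi\bar\psi\,\dd\nu=\Lim_\sigma\int\bar\varphi\psi^\eps\,\dd\nu\\
&\approx_2\Lim_\sigma\E^0[\bar\varphi\psi^\eps]=\Lim_\sigma\E^0[\bar\varphi\Psi^\eps_0]\\
&\approx_1\Lim_\sigma\E^0[\bar\varphi\,u^\eps(X_0)]=\E^0[\bar\varphi\,\bar u(X_0)].
\end{align*}
The last approximation uses \eqref{eq:energy} and $\eps\ge m$. For $h\in C(E)$, passing to the limit in \eqref{eq:zero} gives
\[
\E_\sigma[h(X_0)G]=\int h\bar u\,\dd\mu\quad\text{and}\quad\E_\sigma[Fh(X_0)]=\E^0[\bar\varphi\,h(X_0)].
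\]
The first identity says that $\bar u(X_0)=\E_\sigma[G\mid X_0]$. The second extends to $h\in L^2(\mu)$, since $X_0$ has law $\mu$ under both measures. Taking $h=\bar u$ proves \eqref{eq:key}.

\medskip\noindent\textbf{Step 6: Selection of a Markov law.}
Enumerate by $i=1,2,\dots$ the triples $(f,\lambda,T)$, where $f$ ranges over a countable dense subset of the unit ball of $C(E)$ and $\lambda,T$ are positive integers. For $P\in\cK$, set
\[
e_i(P)=\big\|\E_P[G\mid X_s,\,-T\le s<0]\big\|_{L^2(P)}^2,\qquad e_i'(P)=\big\|\E_P[G\mid X_0]\big\|_{L^2(P)}^2 .
\]
Each is a supremum of continuous functions $P\mapsto\E_P[2FG-F^2]$, and so is lower semicontinuous. Since $X_0=X_{0-}$ almost surely, we have $e_i\ge e_i'$. Let
\[
\cG_j=\{P\in\cK:e_i(P)-e_i'(P)\le1/j\text{ for all }i\le j\}.
\]
By density, \eqref{eq:key} extends to all $F$ with $|F|\le1$ that are measurable with respect to the path on $[-T,0)$. Taking for $F$ the conditional expectation in the definition of $e_i$ gives $e_i-e_i'\le11\eta$ at $P_\sigma$. As $\eta$ can be arbitrarily small and the horizon in Step 4 arbitrarily large, there are integers $m_j$ such that
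\begin{equation}\label{eq:good}
P_\sigma\in\cG_j\quad\text{whenever }\eps_\sigma\ge m_j .
\end{equation}

Define decreasing closed sets, indexed by the countable ordinals, by
\[
\cK_0=\cK,\qquad\cK_{\xi+1}=\bigcap_{j\ge1}\overline{\cK_\xi\cap\cG_j},\qquad\cK_\xi=\bigcap_{\zeta<\xi}\cK_\zeta\quad\text{for limit ordinals }\xi.
\]
We show by induction that $P_\sigma\in\cK_\xi$ whenever all labels of $\sigma$ are at least $\xi$. Only the successor step needs an argument. Let all labels be at least $\xi+1$, and fix $j$. By Lemma \ref{lem:lim}(iii), $P_\sigma$ is in the closure of the laws $P_{\sigma'}$ for which $\eps_{\sigma'}\ge m_j$ and all labels equal $\xi$. These laws belong to $\cK_\xi\cap\cG_j$, by the induction hypothesis and \eqref{eq:good}. Hence $P_\sigma\in\cK_{\xi+1}$.

In particular, no $\cK_\xi$ is empty. A decreasing transfinite sequence of closed subsets of a compact metric space becomes constant at a countable ordinal. Its final value $\cK_*$ is nonempty and compact, and $\cK_*\cap\cG_j$ is dense in $\cK_*$ for every $j$. By Baire's theorem, the restrictions to $\cK_*$ of the countably many semicontinuous functions $e_i,e_i'$ have a common point of continuity $P$. Approximating $P$ from $\cK_*\cap\cG_j$ with $j\to\infty$ gives $e_i(P)=e_i'(P)$ for all $i$.

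Letting $T\to\infty$, we obtain $\E_P[G\mid\cF_0]=\E_P[G\mid X_0]$ for all the chosen $f$ and $\lambda$. For bounded $\cF_0$-measurable $F$, consider the bounded continuous function
\[
t\longmapsto\E_P\big[(F-\E_P[F\mid X_0])\,f(X_t)\big],\qquad t\ge0 .
\]
Its Laplace transform vanishes at all positive integers, so the function vanishes. By density and linearity this holds for all $f\in C(E)$. Thus $P$ is Markov.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

\subsection{Iterated limits}\label{app:lim}

Fix finite Borel partitions $\cC_1,\cC_2,\dots$ of $E$, each refining the previous one, such that the sets of $\cC_m$ have diameter at most $1/m$. A \emph{profile} on $O\subset E$ is a bounded function $\eps:O\to\{1,2,\dots\}$ such that each set $\{\eps=m\}$ is a union of sets of $\cC_m$. These sets, each taken with its level $m$, are the \emph{cells} of $\eps$. If $\eps'\ge\eps$, then every cell of $\eps'$ is contained in a cell of $\eps$. A \emph{labelled profile} $\sigma$ is a profile $\eps_\sigma$ with a countable ordinal attached to each cell.

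We fix an enumeration of all possible cells and a free ultrafilter $\mathcal U$ on the positive integers. For each countable ordinal $\xi>0$ we also fix a nondecreasing sequence $\xi[n]<\xi$. It is constantly the predecessor of $\xi$ if there is one, and has supremum $\xi$ otherwise.

Suppose that some label of $\sigma$ is nonzero. The \emph{active cell} of $\sigma$ is the first cell carrying the largest label. If it has level $m$ and label $\xi$, let $\sigma[n]$ be obtained by replacing it with its subsets in $\cC_{m+n}$, each with level $m+n$ and label $\xi[n]$. This exchanges one label for finitely many smaller ones. There is thus no infinite chain of such replacements \cite{DM}, and we may use recursion and induction along them.

Let $\Phi$ map the profiles $\eps\ge\eps_\sigma$ into a compact Hausdorff space. We set $\Lim_\sigma\Phi=\Phi(\eps_\sigma)$ if all labels vanish, and otherwise
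\[
\Lim_\sigma\Phi=\lim_{n\to\mathcal U}\Lim_{\sigma[n]}\Phi .
\]
Closed balls of Hilbert spaces carry the weak topology.

\begin{lemma}\label{lem:lim}
Let $\sigma$ be a labelled profile on $E$.
\begin{enumerate}[\rm(i)]
\item $\Lim_\sigma$ commutes with continuous maps, and $\Lim_\sigma\Phi$ lies in the closure of the set $\{\Phi(\eps):\eps\ge\eps_\sigma\}$.
\item Let $O$ be a union of cells of $\sigma$. Let $\varphi(\eps)$ and $\psi(\eps)$ be bounded families in a Hilbert space that depend only on $\eps|_O$ and on $\eps|_{E\setminus O}$ respectively. Then
\[
\Lim_\sigma\langle\varphi,\psi\rangle=\langle\Lim_\sigma\varphi,\Lim_\sigma\psi\rangle .
\]
\item Suppose that all labels of $\sigma$ exceed $\xi$, and let $m\ge1$. Then $\Lim_\sigma\Phi$ lies in the closure of the set of values $\Lim_{\sigma'}\Phi$ for which $\eps_{\sigma'}\ge\max\{m,\eps_\sigma\}$ and all labels of $\sigma'$ equal $\xi$.
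\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate by induction.

For (ii), we first show by induction that $\Lim_\sigma\varphi=\Lim_{\sigma|_O}\varphi$. This is clear if all labels vanish. If the active cell lies in $O$, it is also the active cell of $\sigma|_O$, and $\sigma[n]|_O=(\sigma|_O)[n]$. If it lies outside $O$, then $\sigma[n]|_O=\sigma|_O$. In both cases the identity passes from the $\sigma[n]$ to $\sigma$. Likewise, $\Lim_\sigma\psi$ depends only on $\sigma|_{E\setminus O}$.

We now prove the formula by induction, the case of vanishing labels being trivial. By symmetry we may assume that the active cell lies in $O$. Then $\Lim_{\sigma[n]}\psi=\Lim_\sigma\psi$ for all $n$, and therefore
\[
\Lim_\sigma\langle\varphi,\psi\rangle=\lim_{n\to\mathcal U}\langle\Lim_{\sigma[n]}\varphi,\Lim_\sigma\psi\rangle=\langle\Lim_\sigma\varphi,\Lim_\sigma\psi\rangle .
\]

We prove (iii) by induction for a larger class of $\sigma$: those whose labels are all at least $\xi$ and whose cells with label $\xi$ have level at least $m$. If all labels equal $\xi$, take $\sigma'=\sigma$. Otherwise the active cell has a label greater than $\xi$, so $\sigma[n]$ belongs to the class for all large $n$. The values $\Lim_{\sigma[n]}\Phi$ then lie in the required closed set, and so does their limit.
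\end{proof}

\subsection{Compactness}\label{app:comp}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Since $C(E)$ is dense in $L^1(\mu)$, the variables $L_nf(X_0)$, for large $n$, are uniformly integrable under the laws $P_n$. For stopping times $\tau_n$ in a bounded interval and numbers $\delta_n\downarrow0$, stationarity therefore gives
\[
\E_{P_n}\big|f(X_{\tau_n+\delta_n})-f(X_{\tau_n})\big|^2=\E_{P_n}\int_{\tau_n}^{\tau_n+\delta_n}\big(L_n(f^2)(X_s)-2f(X_{\tau_n})L_nf(X_s)\big)\,\dd s\longrightarrow0 .
\]
By Aldous's criterion \cite{Ald}, the laws of $f(X)$ are tight for each $f\in\cD$. As $E$ is compact and $\cD$ is dense, $(P_n)$ is relatively compact \cite[Theorem 3.9.1]{EK}.

Every limit point is stationary with marginal $\mu$. Test the martingale identity on $[s,t]$ against a continuous function of finitely many past values, bounded by $1$. Replace $L_nf$ by $g\in C(E)$, pass to the limit, and replace $g$ by $Lf$. The total error is at most $2(t-s)\|Lf-g\|_{L^1(\mu)}$, which can be made arbitrarily small. Hence the limit belongs to $\cK$. Taking $L_n=L$ shows that $\cK$ is compact.
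\end{proof}

\end{document}
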